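\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Nonlinear Miura maps and Hamiltonian structures\\ of St\"ackel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Miura maps between separation curves from substitutions that are polynomial, of arbitrary degree, in the new Hamiltonians. For St\"ackel systems of monomial type with at least six degrees of freedom we prove that these maps generate every rational Hamiltonian structure on the extended phase space, up to a shift along the flows. The system need not be of Benenti type, the number of Casimirs is arbitrary, and no compatibility is assumed.
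\end{abstract}

\section{Introduction}

A St\"ackel system with $n$ degrees of freedom is given by $n$ separation relations that contain the Hamiltonians linearly. If the relations contain $N$ further parameters, these can be added to the phase space as Casimir variables. On this extended phase space the system may be Hamiltonian in more than one way \cite{B2000,B2009}.

Marciniak and B\l aszak \cite{MB} studied hyperelliptic curves of Benenti type with $N\le n$. They showed that the maps $\bar\mu=\lambda^{-s}\mu$, $s=1,\dots,N$, together with an exchange of Hamiltonians and Casimirs, preserve the flows and lead to $N+1$ compatible Poisson tensors. These are finite-dimensional Miura maps in the sense of \cite{AFW}. In \cite{BM} the same authors treated curves made of several Benenti blocks. The $N+1$ tensors also appear in the earlier work of Bueken \cite{Bu}, who started from Vanhaecke's brackets \cite{V} and allowed non-hyperelliptic curves and any $N$. In all these multi-Hamiltonian representations the new Hamiltonians are among the coefficients of the curve, and it is not determined what other representations exist.

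In this article we find all the rational ones for a large class of systems. We first construct, for a general separation curve and any $N$, Miura maps in which the coefficients of the curve are polynomials in the new Hamiltonians (Theorem~\ref{miura}). The maps of \cite{MB,BM} are particular maps of degree one. We then consider curves $\varphi(\lambda,\mu)=A(\lambda)$, where $\varphi$ is a polynomial of degree at least two in $\mu$ and $A$ is a combination of arbitrary powers of $\lambda$. Our main result, Theorem~\ref{main}, says that for $n\ge6$ every rational Hamiltonian structure of such a system comes from one of our maps, up to a shift along the flows. This also gives the exact number of independent structures. We show by examples that the theorem fails for $n=2,3$. We do not decide the cases $n=4,5$, nor the case of St\"ackel matrices that depend on the momenta.

Several ingredients are known. Brackets that are diagonal in separation variables were studied by Veselov and Novikov \cite{VN}, who take this form as a definition; here it is a conclusion. Harnad and Hurtubise \cite{HH} derive linear and quadratic brackets from Poisson structures on a surface. Takasaki \cite{T}, following Beauville, builds integrable systems from particular curves that are polynomial in the Hamiltonians, and the symmetry argument that we use after Lemma~\ref{flat} can be found there. The period condition in our proof is related to the cubic condition of Donagi and Markman \cite{DM}. Some global assumption such as rationality is necessary, since in action-angle variables invariant Poisson tensors depend on arbitrary functions \cite{Bo}.

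\section{St\"ackel systems on the extended phase space}

We work over $\C$; real rational tensors are covered by complexification. Let $n\ge2$ and consider the curve $C_a$ given by
\begin{equation}
\varphi(\lambda,\mu)=A(\lambda,\mu),\qquad A=\sum_{k=1}^n h_ku_k+\sum_{j=1}^N c_jw_j ,\qquad a=(h,c).\label{curve}
\end{equation}
Here $\varphi,u_k,w_j$ are rational functions of $(\lambda,\mu)$ and $u_1,\dots,u_n,w_1,\dots,w_N$ are linearly independent. We write $F=\varphi-A$. We denote by $U$ the span of the $u_k$ and by $V$ the span of the $u_k$ and $w_j$.

Imposing (\ref{curve}) at $n$ points $p_i=(\lambda_i,\mu_i)$ and inverting the St\"ackel matrix $S_{ik}=u_k(p_i)$ turns the $h_k$ into rational functions on the space $\M=\C^{2n+N}$ with coordinates $(\lambda_i,\mu_i,c_j)$. As for any separation relations, they are in involution with respect to $\pi=\sum_i\partial_{\lambda_i}\wedge\partial_{\mu_i}$. The St\"ackel system consists of the commuting vector fields $X_k=\pi\,dh_k=\pi(\cdot,dh_k)$. Differentiating the separation relations with respect to the momenta gives
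\begin{equation}
X_k\lambda_i=\frac{\partial h_k}{\partial\mu_i}=(S^{-1})_{ki}F_\mu(p_i),\qquad X_ka=0.\label{X}
\end{equation}
We assume that $F_\mu(p_i)\not\equiv0$. Then $(\lambda_1,\dots,\lambda_n,a)$ are coordinates near a generic point, and (\ref{X}) determines $X_k$. All local statements below refer to generic points.

We say that the system is of \emph{monomial type} if $\varphi$ is a polynomial in $\mu$ of degree at least two, with coefficients in $\C(\lambda)$, and
\begin{equation}
U=\operatorname{span}\{\lambda^\gamma:\gamma\in I\},\qquad V=\operatorname{span}\{\lambda^\beta:\beta\in J\}\label{mono}
\end{equation}
for finite sets $I\subset J\subset\Z$. The systems of \cite{MB} have $\varphi=f(\lambda)\mu^2-\sigma(\lambda)$, $I=\{0,\dots,n-1\}$ and $J=\{0,\dots,n+N-1\}$. Other sets $I$ give the non-Benenti classes considered in \cite{B2009,SB}.

Let $K=\C(a)$. For $w\in K\otimes V$ let $\partial_w$ be the derivation of $K$ defined by $\partial_wA=w$, and let $D_w$ be its lift to $\M$ with $D_w\lambda_i=0$. Put
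\[
V_0=V,\qquad V_{j+1}=\{g\in\C(\lambda,\mu):gU\subset V_j\}.
\]
Expanding in a basis of $K$ over $\C$, we see that $gU\subset K\otimes V_j$ holds exactly when $g\in K\otimes V_{j+1}$. By Hopf's lemma, the products of two nonzero finite-dimensional complex subspaces $G,U$ of a field span a space of dimension at least $\dim G+\dim U-1$. Hence
\begin{equation}
V_j=0\quad\text{for}\quad j>1+\frac{N}{n-1}.\label{stop}
\end{equation}
To each $g\in K\otimes V_1$ we attach the rational bivector
\begin{equation}
\pi_g=\sum_{k=1}^nX_k\wedge D_{gu_k}.\label{pig}
\end{equation}
We use the same notation when $g$ depends on $a$ only analytically.

A bivector $\Pi$ is \emph{invariant} if $L_{X_k}\Pi=0$ for all $k$. By a \emph{Hamiltonian structure} we mean a rational invariant Poisson tensor on $\M$ that is not a combination of the $X_k\wedge X_l$. This includes every rational Poisson tensor for which $X_k=\Pi\,dH_k$, $k=1,\dots,n$, with some local functions $H_k(a)$.

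\section{Nonlinear Miura maps between St\"ackel systems}

In this section the curve (\ref{curve}) need not be of monomial type. Take a polynomial in an auxiliary variable $\eta$,
\[
\Phi(\lambda,\mu,\eta;\bar c)=\sum_{j=0}^d\Phi_j(\lambda,\mu;\bar c)\,\eta^j,\qquad \Phi_j(\cdot\,;\bar c)\in V_j,
\]
which depends analytically on $N$ parameters $\bar c$. The identity
\begin{equation}
A=\Phi(\lambda,\mu,H;\bar c),\qquad H=\sum_{k=1}^n\bar h_ku_k,\label{sub}
\end{equation}
has both sides in $V$, so it expresses $a$ through $(\bar h,\bar c)$. We call it a \emph{substitution} if the map $(\bar h,\bar c)\mapsto a$ is locally invertible. We call the substitution \emph{rational} if $\bar h$, $\bar c$ and the coefficients of $\Phi$, regarded as functions of $a$, belong to $K$. Its \emph{multiplier} is
\begin{equation}
g=\Phi_\eta(\lambda,\mu,H;\bar c),\qquad\text{so that}\qquad \frac{\partial A}{\partial\bar h_k}=gu_k .\label{g}
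\end{equation}
Thus $g$ takes values in $V_1$ and $g\neq0$.

Consider a point of $\M$ at which all $g(p_i)\neq0$; when $V\subset\C(\lambda)$ a generic point will do. Near each $p_i$ the equation $\varphi(\lambda,\mu)=\Phi(\lambda,\mu,\eta;\bar c)$ has a solution $\eta(\lambda,\mu;\bar c)$ that equals $H(p_i)$ at $p_i$. We define the \emph{Miura map of curves} by
\begin{equation}
\bar\lambda=\lambda,\qquad \bar\mu=\int^\mu\frac{d\mu}{\Phi_\eta\bigl(\lambda,\mu,\eta(\lambda,\mu;\bar c);\bar c\bigr)},\label{map}
\end{equation}
the integral being taken at fixed $\lambda$ and $\bar c$. It carries (\ref{curve}) to the curve
\begin{equation}
\eta(\lambda,\mu;\bar c)=\sum_{k=1}^n\bar h_ku_k(\lambda,\mu),\qquad \lambda=\bar\lambda,\quad\mu=\mu(\bar\lambda,\bar\mu;\bar c),\label{newcurve}
\end{equation}
which is again linear in the Hamiltonians. Using the branch chosen near $p_i$ in the $i$-th separation relation, we obtain a new St\"ackel system
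\[
\bar X_k=\bar\pi\,d\bar h_k,\qquad \bar\pi=\sum_i\partial_{\bar\lambda_i}\wedge\partial_{\bar\mu_i}.
\]
The \emph{Miura map on $\M$} consists of (\ref{map}), applied at each $p_i$, and of $\bar c=\bar c(a)$.

\begin{theorem}\label{miura}
For every substitution the Miura map is a local change of coordinates on $\M$, and
\[
\bar X_k=X_k\quad(k=1,\dots,n),\qquad \bar\pi=\pi_g .
\]
\end{theorem}

\begin{proof}
Put $\bar F=\eta-H$. At $p_i$ we have $\partial\mu/\partial\bar\mu=g$ and $g\,\eta_\mu=\varphi_\mu-\Phi_\mu$. Therefore
\[
\frac{\partial\bar F}{\partial\bar\mu}=g(\eta_\mu-H_\mu)=\varphi_\mu-\Phi_\mu-gH_\mu=F_\mu .
\]
The St\"ackel matrix of (\ref{newcurve}) is still $S$. So (\ref{X}), applied to both curves, gives $\partial\bar h_k/\partial\bar\mu_i=\partial h_k/\partial\mu_i$. This matrix is invertible and $(\lambda,\bar h,\bar c)$ are coordinates, hence so are $(\bar\lambda,\bar\mu,\bar c)$. Moreover $\bar X_k\lambda_i=X_k\lambda_i$. Since $\bar X_k$ annihilates $\bar h$ and $\bar c$, it annihilates $a$, and thus $\bar X_k=X_k$.

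In the coordinates $(\lambda,\bar h,\bar c)$ the only nonzero brackets of $\bar\pi$ are $\{\lambda_i,\bar h_k\}=X_k\lambda_i$. Hence $\bar\pi=\sum_kX_k\wedge\partial/\partial\bar h_k$, which equals $\pi_g$ by (\ref{g}).
\end{proof}

For $\Phi=\Phi_0+\lambda^s\eta$, where $\Phi_0$ runs over a complement of $\lambda^sU$ in $V$, formula (\ref{map}) gives $\bar\mu=\lambda^{-s}\mu$. Theorem~\ref{miura} then reduces to the equality of flows proved in \cite{MB,BM}, and $\pi_{\lambda^s}$ is the tensor called $\pi_s$ in \cite{MB}. For $d\ge2$ the new momentum is an abelian integral.

\section{Miura maps and all Hamiltonian structures of St\"ackel systems}

We now turn to the converse of Theorem~\ref{miura}. We begin with a description of bivectors in the linearizing variables
\[
t_k=\sum_{i=1}^n\int_{\lambda_i^0}^{\lambda_i}\frac{u_k\,d\lambda}{F_\mu}.
\]
The integrals are taken on $C_a$ near the $p_i$, and the $\lambda_i^0$ are constants. For a function $w(\lambda,\mu)$ we define a differential on $C_a$ by
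\[
\Theta(w)=\frac1{F_\mu}\frac{\partial}{\partial\mu}\Bigl(\frac{w}{F_\mu}\Bigr)d\lambda .
\]

\begin{lemma}\label{flat}
Let $Y:U\to K\otimes V$ be linear, let $E_k=\partial_{Y(u_k)}$, and let
\begin{equation}
\Pi=\sum_kX_k\wedge D_{Y(u_k)}+\sum_{k<l}G_{kl}X_k\wedge X_l\label{PiY}
\end{equation}
with functions $G_{kl}=-G_{lk}$ on $\M$. The brackets of $\Pi$ in the coordinates $(t,a)$ are $\{a_i,a_j\}=0$, $\{t_k,a_j\}=E_ka_j$ and
\begin{equation}
\{t_k,t_l\}=C_{kl}:=G_{kl}+\sum_i\int_{\lambda_i^0}^{\lambda_i}\Theta\bigl(u_lY(u_k)-u_kY(u_l)\bigr).\label{Ckl}
\end{equation}
The bivector $\Pi$ is invariant if and only if the $C_{kl}$ depend on $a$ alone. In that case it is Poisson if and only if
\begin{equation}
[E_k,E_l]=0,\qquad E_jC_{kl}+E_kC_{lj}+E_lC_{jk}=0\label{jac}
\end{equation}
for all $j,k,l$.
\end{lemma}

\begin{proof}
By (\ref{X}) we have $X_lt_k=\delta_{kl}$. So $(t,a)$ are coordinates, and $X_k=\partial/\partial t_k$. If $A$ varies by $w$ at fixed $\lambda$, then $\mu$ varies by $w/F_\mu$, and $u/F_\mu$ varies by
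\[
\frac{w}{F_\mu}\frac{\partial}{\partial\mu}\Bigl(\frac u{F_\mu}\Bigr)+\frac{uw_\mu}{F_\mu^2}=\frac1{F_\mu}\frac{\partial}{\partial\mu}\Bigl(\frac{uw}{F_\mu}\Bigr).
\]
Thus
\begin{equation}
D_wt_k=\sum_i\int_{\lambda_i^0}^{\lambda_i}\Theta(u_kw),\label{Dt}
\end{equation}
and the brackets follow. Invariance means that they do not depend on $t$. The conditions (\ref{jac}) are the Jacobi identities for the triples $(t_k,t_l,a_j)$ and $(t_j,t_k,t_l)$. The remaining Jacobi identities are trivial.
\end{proof}

For $Y(u)=gu$ the integrand in (\ref{Ckl}) vanishes, so every $\pi_g$ is invariant. If $g\in V_1$ does not depend on $a$, then $\pi_g$ has constant coefficients in $(t,a)$. All such tensors are therefore Poisson and pairwise compatible. The next theorem solves the Jacobi identity when $g$ does depend on $a$. It holds for every curve (\ref{curve}).

\begin{theorem}\label{jacobi}
Let $0\neq g\in K\otimes V_1$ and $C_{kl}\in K$. The bivector
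\begin{equation}
\Pi=\pi_g+\sum_{k<l}C_{kl}X_k\wedge X_l\label{normal}
\end{equation}
is Poisson if and only if $g$ is the multiplier of a rational substitution and the form $\sum_{k<l}C_{kl}\,d\bar h_k\wedge d\bar h_l$ is closed at fixed $\bar c$. In that case $X_k=\Pi\,d\bar h_k$, the $\bar c_j$ are Casimirs of $\Pi$, and locally a shift $t\mapsto t+\psi(a)$ along the flows carries $\Pi$ to $\pi_g$.
\end{theorem}

\begin{proof}
If $g$ is the multiplier of a substitution, then $E_k=\partial/\partial\bar h_k$ by (\ref{g}). The first condition in (\ref{jac}) then holds, and the second says that the form is closed. The claims about Hamiltonians and Casimirs follow from (\ref{pig}). For a closed form, choose $\psi$ locally so that $E_k\psi_l-E_l\psi_k=-C_{kl}$. Then $\{t_k+\psi_k,t_l+\psi_l\}=0$, which proves the last claim.

It remains to construct a rational substitution when the derivations $E_u=\partial_{gu}$, $u\in U$, commute. They act on $K\otimes V_j$ through the coefficients. We claim that there are $g_j\in K\otimes V_j$ such that
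\begin{equation}
g_0=A,\qquad g_1=g,\qquad E_ug_j=ug_{j+1}\quad\text{for all }u\in U .\label{chain}
\end{equation}
Suppose that $E_ug_{j-1}=ug_j$ for all $u$. Then
\[
vE_ug_j=E_uE_vg_{j-1}=E_vE_ug_{j-1}=uE_vg_j ,
\]
so $g_{j+1}=u^{-1}E_ug_j$ does not depend on $u$. It satisfies $g_{j+1}U\subset K\otimes V_j$, which proves the claim. By (\ref{stop}) there is a last index $d\ge1$ with $g_d\neq0$.

Let $K_0\subset K$ be the field of common constants of the $E_u$. By (\ref{chain}), $g_d\in K_0\otimes V_d$. Multiplication by $g_d$ is an injective $K_0$-linear map from $K_0\otimes U$ to $K_0\otimes V_{d-1}$. Choose a left inverse $L$, extend it $K$-linearly, and put
\[
H=\sum_k\bar h_ku_k:=L(g_{d-1}).
\]
Then $E_uH=L(ug_d)=u$, that is, $E_k\bar h_l=\delta_{kl}$. Now define
\[
\Phi=\sum_{j=0}^d\frac{g_j}{j!}\,(\eta-H)^j .
\]
From (\ref{chain}) and $E_uH=u$ we get $E_u\Phi=0$. So the coefficient of $\eta^j$ in $\Phi$ lies in $K_0\otimes V_j$. At $\eta=H$ we have $\Phi=A$ and $\Phi_\eta=g$. The first of these equalities shows that $K=K_0(\bar h_1,\dots,\bar h_n)$. The $\bar h_k$ are algebraically independent over $K_0$ because $E_k\bar h_l=\delta_{kl}$. Hence $K_0$ has transcendence degree $N$. Let $\bar c$ be a transcendence basis of $K_0$. The coefficients of $\Phi$ are algebraic functions of $\bar c$, and $A=\Phi(\lambda,\mu,H;\bar c)$ is the required substitution.
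\end{proof}

We next show that for systems of monomial type the form (\ref{normal}) is forced by invariance alone. For any $U\subset V\subset\C(\lambda)$ let $I\subset J$ be the sets of degrees in $\lambda$ of the nonzero elements of $U$ and of $V$. This agrees with (\ref{mono}), and $|I|=n$, $|J|=n+N$. Put
\[
T=\{s\in\Z:s+I\subset J\}.
\]
Since $T+I\subset J$ and $|T+I|\ge|T|+n-1$, we have $|T|\le N+1$. For a system of monomial type, $V_1$ is spanned by the $\lambda^s$ with $s\in T$.

\begin{theorem}\label{rigid}
Let $n\ge6$, let $V\subset\C(\lambda)$, and let $\varphi\in\C(\lambda)[\mu]$ have degree at least two in $\mu$. Modulo the $K$-span of the $X_k\wedge X_l$, the rational invariant bivectors form a space of dimension at most $|T|$ over $K$. If the system is of monomial type, they are exactly the bivectors (\ref{normal}) with $g\in K\otimes V_1$ and $C_{kl}\in K$.
\end{theorem}

We postpone the proof to the Appendix. Theorems \ref{miura}, \ref{jacobi} and \ref{rigid}, together with (\ref{stop}), give our main result.

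\begin{theorem}\label{main}
Consider a St\"ackel system of monomial type with $n\ge6$ and any $N$. Its Hamiltonian structures are exactly the tensors (\ref{normal}) in which $g$ is the multiplier of a rational substitution, $C_{kl}\in K$, and $\sum_{k<l}C_{kl}\,d\bar h_k\wedge d\bar h_l$ is closed at fixed $\bar c$. Each of them has rank $2n$, rational Hamiltonians and $N$ independent rational Casimirs. Locally, after a shift along the flows, each is brought to canonical form by a Miura map (\ref{map}) of degree $d\le1+N/(n-1)$.
\end{theorem}

\begin{corollary}\label{count}
For such a system, the largest number of Hamiltonian structures that are linearly independent over $K$ modulo the $X_k\wedge X_l$ is $|T|$. It is attained by the compatible tensors $\pi_{\lambda^s}$, $s\in T$. For $N\ge1$ it equals $N+1$ if and only if $I$ and $J$ are arithmetic progressions with the same difference.
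\end{corollary}

\begin{proof}
Only the last claim needs an argument. If $|T|=N+1\ge2$, then $T+I=J$ and $|T+I|=|T|+|I|-1$. For sets of integers with at least two elements each, the latter equality holds only if both are arithmetic progressions with the same difference. The converse is immediate.
\end{proof}

Thus the number $N+1$ found in \cite{MB} cannot be exceeded, and within the monomial class it singles out the systems that are of Benenti type in a power of $\lambda$.

\begin{example}
Let $I=\{0,\dots,n-1\}$, $J=\{0,\dots,n+N-1\}$ and $N\ge(d-1)n$. Put
\[
A=\lambda^{n+N-nd}\bigl[(\lambda^n+H)^d-\lambda^{nd}\bigr]+C(\lambda),\qquad H=\sum_{k=1}^n\bar h_k\lambda^{n-k},\quad C=\sum_{j=1}^N\bar c_j\lambda^{j-1}.
\]
For $k\le n$ the coefficient of $\lambda^{n+N-k}$ in $A$ is $d\cdot\bar h_k$ plus a polynomial in $\bar h_1,\dots,\bar h_{k-1}$. So the map $(\bar h,\bar c)\mapsto a$ has a polynomial inverse, and rational substitutions of every degree $d$ occur.

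For $\varphi=\mu^2-\lambda^{nd}$ and $N=(d-1)n$ the curve reads $\mu^2=(\lambda^n+H)^d+C$. The new curve (\ref{newcurve}) is
\[
\lambda^n+H=\tfrac12\bigl(e^{2\bar\mu}-Ce^{-2\bar\mu}\bigr)\quad(d=2),\qquad \lambda^n+H=\wp(\bar\mu;0,-4C)\quad(d=3),
\]
where the last two arguments of $\wp$ are its invariants. The first curve is of Toda type, and the second is of the kind studied in \cite{T}.

The case $n=N=d=2$ is the curve $\mu^2=\lambda^4+c_2\lambda^3+c_1\lambda^2+h_1\lambda+h_2$ treated in \cite{MB}. In the notation of that paper we obtain the further Hamiltonian structure
\[
\pi_g=2\pi_2+c_2\pi_1+\bigl(c_1-\tfrac14c_2^2\bigr)\pi_0,\qquad \bar h_1=\tfrac12c_2,\quad \bar h_2=\tfrac12c_1-\tfrac18c_2^2,
\]
with Casimirs $h_1-2\bar h_1\bar h_2$ and $h_2-\bar h_2^2$.
\end{example}

\begin{example}
Let $I=\{0,1,2,5,6,7\}$. For $J=I\cup\{3,8\}$ we have $T=\{0,1\}$, so there are exactly two independent Hamiltonian structures. For $J=I\cup\{8\}$ we have $T=\{0\}$ and $V_2=0$. Then $g\in K$, and (\ref{chain}) gives $\partial g/\partial h_k=0$. Up to a shift along the flows, the only Hamiltonian structures are therefore $g(c)\pi$.
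\end{example}

\begin{example}
We show that the hypotheses of Theorems \ref{rigid} and \ref{main} cannot simply be dropped. Let $\varphi=\mu^2-\sigma(\lambda)$, $V\subset\C(\lambda)$ and $P=\sigma+A$, and let a prime denote $d/d\lambda$. Then $\Theta(w)=-w\,d\lambda/(4\mu^3)$ for $w=w(\lambda)$. Suppose that
\begin{equation}
uY(v)-vY(u)=PR'-\tfrac12P'R,\label{SL}
\end{equation}
where $R=R(u,v)$ is rational in $\lambda$ and $a$ and is not identically zero. Then $\Theta(uY(v)-vY(u))=-d(R/4\mu)$. By Lemma~\ref{flat}, the bivector (\ref{PiY}) with
\[
G_{kl}=-\sum_i\frac{R(u_k,u_l)(\lambda_i)}{4\mu_i}
\]
is rational and invariant. It is not of the form (\ref{normal}). In particular, (\ref{SL}) holds with $R=\alpha W$, $W=uv'-vu'$, if
\[
Y(u)=\alpha\bigl(u''P-\tfrac12u'P'\bigr)+qu,\qquad \alpha\in K,\quad q\in K[\lambda].
\]
In (a)--(c) we take $I=\{0,\dots,n-1\}$ and $J=\{0,\dots,n+N-1\}$.

(a) Let $n=5$, $N=8$, $\sigma=0$, $\alpha=1$ and $q=P''/11$. The term $\lambda^{12}$ of $P$ contributes $(i-3)(i-4)\lambda^{i+10}$ to $Y(\lambda^i)$, and the term $\lambda^{11}$ contributes $(i-4)(i-\frac52)\lambda^{i+9}$. So $Y$ takes values in $K\otimes V$, and the bound $n\ge6$ in Theorem~\ref{rigid} is sharp.

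(b) Let $n=2$, $\sigma=\lambda^{N+2}$ and $\alpha=q=1$. Then $Y(1)=1$ and $Y(\lambda)=\lambda-\frac12P'$. The two derivations commute, so $\Pi$ is Poisson and Theorem~\ref{main} fails for $n=2$.

(c) Let $n=3$, $N=1$ and $\sigma=\lambda^4$. Introduce birational parameters $b_0,\dots,b_3$ by
\[
P=Q^2+\frac{x}{b_2}+\frac{b_1}{b_2^2},\qquad Q=x^2+\frac{b_0}{b_2},\qquad x=\lambda+b_3,
\]
and take $\alpha=1/b_2$, $q=2Q/b_2$. For $u=1,x,x^2$ the derivation $\partial_{Y(u)}$ equals $\partial/\partial b_0$, $-\frac12\partial/\partial b_1$, $-\partial/\partial b_2$, respectively. So the $E_k$ commute, and $E_k\alpha=\frac12\alpha^2u_k''$. Write $W_{kl}=W(u_k,u_l)$. The cyclic sums of $u_jW_{kl}$ and of $u_j'W_{kl}$ vanish, so at fixed $\lambda$
\[
\sum_{\rm cyc}E_j\Bigl(\frac{\alpha W_{kl}}{\mu}\Bigr)=\frac1\mu\sum_{\rm cyc}W_{kl}\bigl(E_j\alpha-\tfrac12\alpha^2u_j''\bigr)=0 .
\]
Evaluating at the points $\lambda_i^0$ gives the second condition in (\ref{jac}). Hence Theorem~\ref{main} also fails for $n=3$.

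(d) Let $n\ge3$, and let $\xi_1,\dots,\xi_n$ be generic polynomials of degree $r\ge2n$. Let $u_k$ be the Wronskian of all the $\xi_j$ except $\xi_k$, and put $r_1=(n-1)(r-n+2)$. The $u_k$ are independent sections of $\mathcal O(r_1)$ on the projective line. They have no common zero, because a drop in the rank of an $(n-1)\times n$ matrix has codimension two. Take $\sigma=0$ and let $V$ consist of all polynomials of degree at most $r_1$.

By Jacobi's identity for Wronskians, $R=W/\mathrm{Wr}(\xi_1,\dots,\xi_n)$ is a polynomial of degree at most $(n-2)(r-n+3)\le r_1$. The right-hand side $\Omega(u,v)$ of (\ref{SL}) is then a section of $\mathcal O(2r_1)$, and the cyclic sum of $u_j\Omega(u_k,u_l)$ vanishes. So $Y(u)=\Omega(u_j,u)/u_j$ solves (\ref{SL}) on the set $u_j\ne0$. These local solutions differ by multiplications by regular functions. Since $H^1(\mathbf P^1,\mathcal O)=0$, they can be corrected to a global solution $Y:U\to K\otimes V$. Thus the last statement of Theorem~\ref{rigid} does not extend to all rational St\"ackel matrices, however large $n$ is.
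\end{example}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

This appendix contains the proof of Theorem~\ref{rigid}. Write $\varphi=f(\lambda)\mu^m+\cdots$ with $m\ge2$ and $f=f_0\lambda^e(1+O(1/\lambda))$, $f_0\ne0$. For $w\in\C(\lambda)$ we have
\[
\Theta(w)=-w\,\varphi_{\mu\mu}\,\varphi_\mu^{-3}\,d\lambda .
\]
We call $w$ \emph{null} at $a$ if all periods of $\Theta(w)$ on $C_a$ vanish, and we put
\begin{align*}
\mathcal W(a)&=\{w\in V:\ uw\text{ is null for all }u\in U\},\\
\mathcal Y(a)&=\{Y\in\operatorname{Hom}(U,V):\ uY(v)-vY(u)\text{ is null for all }u,v\in U\}.
\end{align*}

\begin{lemma}\label{periods}
There is a nonempty open set of parameters $a$ on which $\mathcal W(a)=0$ and $\dim\mathcal Y(a)\le|T|$.
\end{lemma}

\begin{proof}
We solve both linear problems on a model curve and then pass to $C_a$ by semicontinuity.

\emph{Step 1: periods of the model.} Let $\beta_-=\min J$, $\beta_+=\max J$ and $\delta=\beta_+-\beta_-$. Let $\hat U$ and $\hat V$ be spanned by the monomials $x^\gamma$, $\gamma\in I$, and $x^\beta$, $\beta\in J$. On the curve
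\begin{equation}
x^ey^m=x^{\beta_-}-x^{\beta_+}\label{model}
\end{equation}
consider the differential
\[
\theta=x^{-2e}y^{1-2m}dx=x^{r_0}(1-x^\delta)^{-\nu}\frac{dx}x,\qquad \nu=2-\frac1m ,
\]
where $r_0$ is a rational number. Put $\zeta=e^{2\pi i/\delta}$. For $j=0,\dots,\delta-1$ let $\ell_j$ be the figure-eight loop around $\zeta^j$ and $\zeta^{j+1}$ that follows the unit circle. It lifts to a closed loop on (\ref{model}).

For $\operatorname{Re}\nu<1$ an integral over $\ell_j$ equals $1-e^{\pm2\pi i\nu}$ times the integral over the arc $x=\zeta^je^{i\tau/\delta}$, $0\le\tau\le2\pi$. The latter is given by Cauchy's beta integral \cite[\S5.12]{DLMF},
\[
\int_0^{2\pi}e^{i\kappa\tau}\Bigl(2\sin\frac\tau2\Bigr)^{-\nu}d\tau=\frac{2\pi e^{i\pi\kappa}\,\Gamma(1-\nu)}{\Gamma(1-\frac\nu2+\kappa)\,\Gamma(1-\frac\nu2-\kappa)} .
\]
Continue analytically to our value of $\nu$ and put $\varepsilon=1-\nu/2=1/(2m)$. For $r\in\Z$ we obtain
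\[
\oint_{\ell_j}x^r\theta=\chi_j\,\zeta^{jr}\,b(\kappa_r),\qquad b(\kappa)=\frac{e^{i\pi\kappa}}{\Gamma(\varepsilon+\kappa)\Gamma(\varepsilon-\kappa)},\qquad \kappa_r=\frac{r+r_0}\delta-\frac\nu2,
\]
with constants $\chi_j\ne0$ that do not depend on $r$.

In the model we call a Laurent polynomial $w$ null if $w\theta$ has zero integral over every $\ell_j$. The matrix $(\zeta^{jr})$, $0\le j,r<\delta$, is invertible. So $w$ is null exactly when each of its parts with exponents in a single class modulo $\delta$ is null. Further,
\[
b(\kappa)=(\kappa+\varepsilon)B(\kappa),\quad b(\kappa+1)=(\kappa+1-\varepsilon)B(\kappa),\quad B(\kappa)=\frac{e^{i\pi\kappa}}{\Gamma(1+\varepsilon+\kappa)\Gamma(\varepsilon-\kappa)} .
\]
Call an integer $r$ \emph{bad} if $B(\kappa_r)=0$. If $r$ is not bad and $x^r(q+px^\delta)$ is null, then
\begin{equation}
(\kappa_r+\varepsilon)\,q+(\kappa_r+1-\varepsilon)\,p=0 .\label{two}
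\end{equation}
The zeros of $B$ are $\varepsilon,\varepsilon+1,\dots$ and $-1-\varepsilon,-2-\varepsilon,\dots$. Hence distinct bad integers differ by at least $\delta$. The set $I'=I\setminus\{\beta_+\}$ has at least five elements and diameter less than $\delta$. Consequently,
\begin{equation}
\text{for each }r\in\Z\text{ at most one of the integers }r+\gamma,\ \gamma\in I',\text{ is bad}.\label{one}
\end{equation}

\emph{Step 2: if $w\in\hat V$ and $x^\gamma w$ is null for all $\gamma\in I'$, then $w=0$.} We may assume that the exponents of $w$ lie in one class modulo $\delta$, so that $w=x^r(q+px^\delta)$. By (\ref{one}), equation (\ref{two}) holds for two different values $\kappa,\kappa'$. The determinant of these two equations is $(\kappa-\kappa')(1-2\varepsilon)\neq0$. Hence $p=q=0$.

\emph{Step 3: if $Y:\hat U\to\hat V$ is linear and all $uY(v)-vY(u)$ are null, then $Y$ is multiplication by a Laurent polynomial.} By Step 1 we may assume that $Y$ shifts all exponents by the same $s$ modulo $\delta$, where $-\delta<s\le0$. Put $I^*=I$ if $s\ne0$ and $I^*=I'$ if $s=0$. Since $I\subset J\subset[\beta_-,\beta_+]$, we can write
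\[
Y(x^\gamma)=x^{\gamma+s}(q_\gamma+p_\gamma x^\delta),\qquad\gamma\in I^* .
\]
Make the invertible linear change of unknowns
\[
z_\gamma=q_\gamma+p_\gamma,\qquad \omega_\gamma=-\delta\bigl[(\kappa_s+\varepsilon)q_\gamma+(\kappa_s+1-\varepsilon)p_\gamma\bigr].
\]
Call a pair $\gamma\ne\gamma'$ in $I^*$ \emph{good} if $\gamma+\gamma'+s$ is not bad. For a good pair, (\ref{two}) applied to $x^\gamma Y(x^{\gamma'})-x^{\gamma'}Y(x^\gamma)$ reads
\begin{equation}
\omega_{\gamma'}-\omega_\gamma=(\gamma+\gamma')(z_{\gamma'}-z_\gamma).\label{chord}
\end{equation}
We claim that every solution of these equations has the form
\begin{equation}
z_\gamma=z+\tau\gamma,\qquad\omega_\gamma=\omega+\tau\gamma^2\label{parabola}
\end{equation}
with constants $z,\omega,\tau$.

By (\ref{one}), the pairs in $I'$ that are not good are disjoint. As $|I'|\ge5$, there are $\gamma_1,\gamma_2,\gamma_3\in I'$ that are pairwise good. The expressions (\ref{parabola}) solve (\ref{chord}), so after subtracting one of them we may assume $z_{\gamma_1}=z_{\gamma_2}=\omega_{\gamma_1}=0$. Then $\omega_{\gamma_2}=0$ as well. Suppose that $\gamma$ forms good pairs with two indices $\gamma',\gamma''$ at which both unknowns vanish. Then
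\[
\omega_\gamma=(\gamma+\gamma')z_\gamma=(\gamma+\gamma'')z_\gamma,
\]
so both unknowns vanish at $\gamma$. This applies first to $\gamma_3$. By (\ref{one}) it then applies to every other $\gamma\in I^*$, which proves the claim.

Suppose that $\tau\neq0$. Then $p_\gamma$ and $q_\gamma$ are nonconstant polynomials in $\gamma$ of degree at most two, so each vanishes for at most two indices. If $s\neq0$, the coefficients $p_\gamma$ and $q_\gamma$ can both be nonzero only when $\gamma+s=\beta_-$. This gives $n\le2+2+1$, contrary to $n\ge6$. If $s=0$, then $p_\gamma=0$ for all $\gamma\in I'\setminus\{\beta_-\}$, which is at least four indices. This is again a contradiction.

So $\tau=0$, and $p_\gamma=p$, $q_\gamma=q$ are constant on $I^*$. For $s\ne0$ this is the assertion. For $s=0$ we have $p=0$. If also $\beta_+\in I$, then Step 2 applied to $w=Y(x^{\beta_+})-qx^{\beta_+}$ gives $w=0$, and the assertion follows.

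A Laurent polynomial that multiplies $\hat U$ into $\hat V$ has all its exponents in $T$. So the solutions in Step 3 form a space of dimension $|T|$.

\emph{Step 4: semicontinuity.} Choose bases $\tilde u_\gamma=\lambda^\gamma(1+O(1/\lambda))$ of $U$ and $\tilde w_\beta=\lambda^\beta(1+O(1/\lambda))$ of $V$. Fix a sufficiently large integer $M$ and put
\[
\lambda=\rho x,\qquad\mu=\rho^My,\qquad A=f_0\rho^{e+mM}\bigl(\rho^{-\beta_-}\tilde w_{\beta_-}-\rho^{-\beta_+}\tilde w_{\beta_+}\bigr).
\]
As $\rho\to\infty$ we have, locally uniformly for $x\ne0$,
\[
\frac{\varphi}{f_0\rho^{e+mM}}\to x^ey^m,\qquad \rho^{-\gamma}\tilde u_\gamma\to x^\gamma,\qquad\rho^{-\beta}\tilde w_\beta\to x^\beta .
\]
So the equation of $C_a$ tends to (\ref{model}). On the loops $\ell_j$ we have $xy\ne0$, so by the implicit function theorem they deform to closed loops on $C_a$. Along these loops a constant multiple of $\Theta(1)$ tends to $\theta$.

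The vanishing of the periods over these loops gives two systems of linear equations, satisfied by $\mathcal W(a)$ and by $\mathcal Y(a)$. In the rescaled bases their matrices tend to those of the model, whose kernels have dimensions $0$ and $|T|$. The dimension of a kernel cannot increase under a small perturbation. So the lemma holds at our value of $a$ for large $\rho$, and also at all nearby values.
\end{proof}

We can now prove Theorem~\ref{rigid}. The map $(\lambda,\mu)\mapsto(\varphi:u_1:\dots:u_n:w_1:\dots:w_N)$ has a two-dimensional image. By Bertini's theorem \cite[Th.~6.3]{J}, the generic curve $C_a$ is therefore irreducible, after finitely many fixed lines $\lambda=\mathrm{const}$ are removed from the plane. The generic level set of $a$ in $\M$ is an open subset of $C_a^n$, and the $X_k$ span its tangent spaces. Hence every rational function annihilated by all the $X_k$ belongs to $K$.

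We also use the following observation. Let $w\in K(\lambda)$, let $G$ be rational on $\M$, and suppose that $G+\sum_i\int^{\lambda_i}\Theta(w)$ depends on $a$ alone. Fixing generic $a,p_2,\dots,p_n$ shows that $\Theta(w)$ is the differential of a rational function on $C_a$. So $w$ is null at generic $a$.

Let $Z$ be a rational vector field that commutes with all the $X_k$. The functions $Za_j$ are annihilated by the $X_k$, so
\[
Z=D_w+\sum_kz_kX_k
\]
with $w\in K\otimes V$ and rational $z_k$. The functions $Zt_k=z_k+D_wt_k$ are also annihilated by all the $X_l$. By (\ref{Dt}) and the observation, $w(a)\in\mathcal W(a)$ for generic $a$. Lemma~\ref{periods} gives $w=0$ on an open set, hence identically. It follows that $z_k\in K$.

Now let $\Pi$ be a rational invariant bivector. The last paragraph applies to each field $\Pi\,da_j$, so these fields are combinations of the $X_k$ with coefficients in $K$. Therefore $\Pi$ has the form (\ref{PiY}) with $Y:U\to K\otimes V$ and rational $G_{kl}$. By Lemma~\ref{flat} and the observation, $Y(a)\in\mathcal Y(a)$ for generic $a$. The map $\Pi\mapsto Y$ is $K$-linear, and by (\ref{Ckl}) its kernel is the $K$-span of the $X_k\wedge X_l$. Maps that are independent over $K$ remain independent at generic $a$, so Lemma~\ref{periods} gives the bound $|T|$.

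Finally, let the system be of monomial type. The multiplications by $\lambda^s$, $s\in T$, belong to $\mathcal Y(a)$, so they span it on the open set of Lemma~\ref{periods}. Thus $uY(v)=vY(u)$ on that set, and hence identically. This means that $Y(u)=gu$ with $g\in K\otimes V_1$. By (\ref{Ckl}) we then have $G_{kl}=C_{kl}\in K$, so $\Pi$ has the form (\ref{normal}). Conversely, all such bivectors are invariant by Lemma~\ref{flat}. \qed

\end{document}
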